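\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\lt}{lt}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\bS}{\mathbf S}
\newcommand{\bM}{\mathbf M}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\tr}{\top}

\begin{document}
\title{Elliptic canonical bases for dual pairs and quiver varieties of type $A$}
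\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hikita constructed elliptic canonical bases for toric hyper-K\"ahler manifolds and conjectured that they exist for every dual pair of conical symplectic resolutions. We prove that they exist whenever two necessary conditions hold: the elliptic stable bases are mirror symmetric, and the elliptic bar involution squares to the identity. The bases are theta functions, lift the $K$-theoretic canonical bases at all slopes, and have a characterization of Kazhdan--Lusztig type. Both conditions hold for all quiver varieties of finite type $A$, so the result is unconditional for them.
\end{abstract}

\section{Introduction}

Lusztig \cite{Lu} characterized canonical bases in the equivariant $K$-theory of Slodowy varieties by means of a bar involution. Their existence is due to Bezrukavnikov--Mirkovi\'c \cite{BM}, and quiver varieties of type $ADE$ were treated by Varagnolo--Vasserot \cite{VV}. Hikita \cite{H1} rewrote the involution in terms of stable bases and lifted it to elliptic cohomology.

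\subsection{Elliptic canonical bases}

Let $(X,X^!)$ be a dual pair of conical symplectic resolutions. A torus $\T=H\times\mathbb S$ acts on $X$, and the finite set $X^H$ is identified with the fixed point set of $X^!$. We write $a,z,v$ for the equivariant, K\"ahler and conical parameters. Let $\fS_X(p)$ be the elliptic stable basis of Aganagic--Okounkov \cite{AO}, normalized as in \cite{H1}, and let $\fS_{-X}(p)$ be the one for the opposite chamber. The elliptic bar involution $\beta_X$ is the map, semilinear for $v\mapsto v^{-1}$, which sends $\fS_X(p)$ to $(-1)^{\dim X/2}\fS_{-X}(p)$.

For toric $X$, the main theorem of \cite{H1} provides bar invariant bases of theta functions for $X$ and $X^!$, and expands $\fS_X(p)$ bilinearly in them. In \cite[Conjecture 2.8]{H2}, Hikita conjectured that such bases exist for all dual pairs. He constructed them for the Hilbert scheme of two points and announced the case of $T^*\mathrm{Gr}(2,4)$.

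\subsection{Main results}

We consider two conditions on a dual pair.
\begin{itemize}
\item[(M)] The functions $\fS_X(p)|_{p'}$ are holomorphic, and there are signs $\epsilon_p$ with $\epsilon_p\fS_X(p)|_{p'}=\epsilon_{p'}\fS_{X^!}(p')|_p$.
\item[(I)] $\beta_X^2=1$.
\end{itemize}
Both are necessary. A bilinear expansion valid for $X$ and for $X^!$ gives (M), and a bar invariant basis gives (I). We show that they are sufficient.

\begin{thm}\label{main}
Assume (M) and (I). There are bases $\{\cE_X(\mu)\}$ and $\{\cE_{X^!}(\mu)\}$, indexed by $\Xi=X^H$, with the following properties and their counterparts for $X^!$.
\begin{enumerate}
\item $\cE_X(\mu)\in K_\T(X)[z^{\pm1}](\!(q)\!)$ and $\beta_X\cE_X(\mu)=\cE_X(\mu)$.
\item For every $p\in X^H$,
\[
\epsilon_p\fS_X(p)=\sum_{\mu\in\Xi}\cE_{X^!}(\mu)|_p\cdot\cE_X(\mu).
\]
\item The $q$-shifts of $a$ and $z$, normalized as in (\ref{shift}), permute the $\cE_X(\mu)$ up to signed monomials in $a,z,q$. In particular, every $\cE_X(\mu)|_p$ is a theta function of $(a,z)$.
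\item For every slope $s$, generic or not, the $K$-theoretic canonical basis of \cite{H1,H2} at $s$ exists. Up to signed monomials in $a,z,q$, it consists of the leading terms of the $\cE_X(\mu)|_{z\mapsto q^{-s}z}$.
\end{enumerate}
\end{thm}

The bases are characterized by bar invariance and one congruence modulo $v^{-1}$ (Lemma~\ref{KL}). Finding such an elliptic substitute for triangularity was posed as the main problem in \cite[Section 1.2]{H1}. The conjecture in \cite{H2} also asks for convergence and for a $q$-difference equation in $v$, and it allows a scalar factor in (2).

\begin{thm}\label{analytic}
Assume (M) and (I). One can modify the bases of Theorem~\ref{main} so that they are holomorphic in $(a,z,v)$ and in $0<|q^{1/2}|<1$, and so that $v\mapsto qv$ multiplies $\cE_X(\mu)|_p$ by a signed monomial independent of $\mu$, and likewise for $X^!$. Properties (1)--(4) persist, with complex coefficients and powers of $q^{1/2}$, after the left side of (2) is multiplied by a holomorphic function $\Upsilon(v;q)=\Upsilon(v^{-1};q)=1+O(q^{1/2})$.
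\end{thm}

\begin{thm}\label{typeA}
Every Nakajima quiver variety of finite type $A$ belongs to a dual pair satisfying (M) and (I). Thus Theorems~\ref{main} and \ref{analytic} hold for it. Moreover, $\beta_X$ is independent of the chamber.
\end{thm}

This covers all cotangent bundles of partial flag varieties of type $A$. Condition (M) in Theorem~\ref{typeA} is a theorem of Botta--Rim\'anyi \cite{BR}; we prove (I). We do not establish (M) or (I) for other dual pairs. Remark~\ref{compare} compares our statements with the wording of \cite{H2}.

\subsection{Method}

We let $q\to0$ with $a\sim q^m$ and $z\sim q^\zeta$. Such limits of stable bases were studied by Kononov--Smirnov \cite{KS1,KS2} and Okounkov \cite{O}, and Proposition~\ref{lead} and Lemma~\ref{corner} are versions of their results. The space of $(m,\zeta)$ is divided into cells. On each cell we factor the matrix of elliptic stable bases into two infinite products. This step is modelled on the quantum difference equations of \cite{OS} and on the relation between vertex functions and stable bases in \cite{AO,BD}, although it uses no curve counting.

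Lusztig's algorithm then gives a bar invariant basis on each cell. The main point is that these bases agree across walls. In the spirit of Kashiwara's balanced triples \cite{K}, we reduce this to the absence of jumping lines for a vector bundle on $\mathbb P^1\times\mathbb P^1$, which we prove by computing its second Chern character.

Section 2 fixes notation. Section 3 treats $K$-theory limits and contains the Chern character computation. Section 4 constructs the factorization. Theorems~\ref{main} and \ref{analytic} are proved in section 5, and Theorem~\ref{typeA} in section 6.

\section{Elliptic bar involutions}

In this section, we recall the setting and introduce the formal series used throughout.

\subsection{Dual pairs}

We follow \cite[Definition 2.1]{H2}. Put $\dim X=2d$ and $t=v^{-1}$. A bar means $v\mapsto v^{-1}$. The torus $\mathbb S$ contracts $\operatorname{Spec}\C[X]$ as $t\to0$. A generic cocharacter $\xi$ of $H$ splits $T_pX$ into attracting and repelling parts $N_{p,\pm}$, and $N_{p,+}=t^2N_{p,-}^\vee$. The corresponding cocharacter of $H^!$ is $\eta$.

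We are given a homomorphism $\fL:\mathbb X_*(H^!)\to\mathrm{Pic}^\T(X)$ with $\fL(\eta)$ ample, and a polarization whose determinant is $\fL(\kappa)$ up to a power of $v$. Here $\kappa$ may include a twist by a character of $H$. The following conditions are imposed on $X$ and symmetrically on $X^!$.
\begin{itemize}
\item[(D1)] $b_p(c,l):=\langle\fL(l)|_p,c\rangle=-\langle\fL^!(c)|_p,l\rangle$ for $c\in\mathbb X_*(H)$ and $l\in\mathbb X_*(H^!)$.
\item[(D2)] $\wt_{\mathbb S}\fL(l)|_p=-\langle\det N^!_{p,-},l\rangle$.
\item[(D3)] $k_p:=\wt_{\mathbb S}\det N_{p,-}+d=-(\wt_{\mathbb S}\det N^!_{p,-}+d^!)$.
\item[(D4)] Each weight $v^ja^\alpha$ of $N_{p,-}$ satisfies $j\equiv\langle\alpha,\kappa^!\rangle\bmod2$.
\end{itemize}

\subsection{Elliptic standard bases}

Let $\vartheta(x)=(x^{1/2}-x^{-1/2})\prod_{n\ge1}(1-q^nx)(1-q^n/x)$, extended multiplicatively to characters. Put $\delta_p=\fL(\kappa)|_p^{-1/2}\vartheta(N_{p,-})$ and define $\delta^!_p$ similarly. A family indexed by $X^H$ is also viewed as a diagonal matrix. Then
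\[
\fS_X(p)|_{p'}=\delta_{p'}\,(U_X)_{p'p}\,\delta^!_p
\]
with $U_X$ unitriangular. By \cite[Proposition 4.3]{H1}, $(U_X)_{p'p}$ has the same factors of automorphy as $g_{p'}/g_p$, where
\begin{equation}\label{g}
-\log q\,\log g_p=b_p(\log a,\log z)+\log v\,\bigl(\langle\det N_{p,-},\log a\rangle-\langle\det N^!_{p,-},\log z\rangle+k_p\log v\bigr).
\end{equation}
For $\fS_{-X}$ one replaces $N_{p,-}$, $N^!_{p,-}$, $\fL^!$ by $N_{p,+}$, $t^2\overline{N^!_{p,-}}$, $\overline{\fL^!}$. These are the data expected for a maximal flop of $X^!$ \cite[Conjecture 4.5]{H1}. We take them as the definition, so no flop is needed.

Regard $\fS_{\pm X}$ as matrices with columns $\fS_{\pm X}(p)$, and set
\[
\bS_{++}=\fS_X\epsilon,\qquad\bS_{-+}=(-1)^d\fS_{-X}\epsilon,\qquad\bS_{+-}=\overline{\bS_{-+}},\qquad\bS_{--}=\overline{\bS_{++}}.
\]

\begin{lemma}\label{four}
Assume (M). The matrices $\bS_{\sigma\tau}$ are holomorphic, and those of $X^!$ are $\bS^!_{\tau\sigma}=\bS_{\sigma\tau}^\tr$.
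\end{lemma}

\begin{proof}
The duality of elliptic stable bases \cite{AO} reads $U_{-X}(a,z^{-1},v)^\tr=U_X(a,z,v)^{-1}$. No shift of $z$ occurs, as one sees from (\ref{g}). By uniqueness of stable bases, $U_{\pm X}$ is unchanged when $a,z,v$ are all inverted. Applying duality to both varieties and using (M), we get $U_{-X^!}^\tr=\epsilon\,\overline{U_{-X}}\,\epsilon$. Since $\vartheta$ is odd, this gives the second assertion.

Consequently a polar divisor of $\bS_{-+}$ depends neither on $a$ nor on $z$. There is no such divisor, because $U_X^{-1}$ has none.
\end{proof}

Until section 6 we assume (M) and (I). Condition (I) says that
\begin{equation}\label{M}
\bM:=\bS_{+-}\bS_{++}^{-1}=\bS_{--}\bS_{-+}^{-1}.
\end{equation}
Then $\overline\bM=\bM^{-1}$, and $\beta:=\beta_X$ is $f\mapsto\bM^{-1}\bar f$. By Lemma~\ref{four}, (\ref{M}) is symmetric in $X$ and $X^!$, so every statement below has a mirror version.

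Put $r=\delta g$ and $r^!=\delta^!g^{-1}$. From (\ref{g}) and (D3), the $(p',p)$ entries of $\bS_{++}$ and $\bS_{-+}$ have the factors of automorphy of $r_{p'}r^!_p$ and $r_{p'}\overline{r^!_p}$. For $\lambda\in\mathbb X_*(H\times H^!\times\mathbb S)$, let $\tau_\lambda$ be translation by $q^\lambda$ and put
\begin{equation}\label{shift}
\mathsf T_\lambda=r\circ\tau_\lambda\circ r^{-1}.
\end{equation}
Each $\mathsf T_\lambda$ is $\tau_\lambda$ followed by a diagonal matrix of signed monomials. For example, $\mathsf T_l=\fL(l)\tau_l$ for $l\in\mathbb X_*(H^!)$. Conjugation by $\beta$ fixes these operators in the directions $a,z$ and inverts the one in the direction $v$.

Finally, put $h(p)=b_p(\xi,\eta)$. The support condition and the ampleness of $\fL(\eta)$ give
\begin{equation}\label{tri}
(\bS_{\sigma\tau})_{p'p}\ne0,\ p'\ne p\quad\Longrightarrow\quad\sigma\tau\,(h(p')-h(p))<0.
\end{equation}

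\subsection{Formal series}

From now on a \emph{monomial} means $a^\alpha z^\gamma q^n$, and powers of $v$ are treated as coefficients. A \emph{signed monomial matrix} has one nonzero entry in each row and column, equal to a monomial up to sign. At a point $\theta=(m,\zeta)\in\mathfrak h_{\mathbb R}\times\mathfrak h^!_{\mathbb R}$ we put
\[
\val_\theta(a^\alpha z^\gamma q^n)=\langle\alpha,m\rangle+\langle\gamma,\zeta\rangle+n.
\]
A formal sum of monomials with coefficients in $\C[v^{\pm1}]$ \emph{converges at $\theta$} if only finitely many of its terms have valuation below any given bound. The set of such $\theta$ is convex. Let $\cO_\theta$ be the ring of series converging near $\theta$, and $\cO^+_\theta$ the subring with coefficients in $\C[t]$. Valuations and initial forms extend to the fraction field of $\cO_\theta$.

A series converging everywhere is \emph{entire}. Elliptic stable bases are defined over the Tate curve \cite{O}, so the entries of $\bS_{\sigma\tau}$ are entire. We let $\beta$ act on series by the formula above.

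We call $m$ \emph{regular} if $\langle w,m\rangle\notin\Z$ for all weights $w$ of all $T_pX$, and \emph{irrational} if $\langle\alpha,m\rangle\notin\mathbb Q$ for all characters $\alpha\ne0$. The same terms apply to $\zeta$, using $X^!$. An \emph{alcove} is a component of the regular locus, and a \emph{cell} is a product of two alcoves. We write $m^\pm$ and $\zeta^\pm$ for small displacements of $m$ and $\zeta$ in the directions $\pm\xi$ and $\pm\eta$.

The functions $\psi_p(m)=\val_\theta\delta_p$ and $\psi^!_p(\zeta)=\val_\theta\delta^!_p$ are affine on alcoves. We attach to the rows, and to the columns, of every matrix one of three systems of weights:
\[
f^X_p=b_p-\psi_p,\qquad f^0_p=b_p,\qquad f^!_p=b_p+\psi^!_p.
\]
The rows of $\bS_{\sigma\tau}$ carry $f^X$ and its columns carry $f^!$. Weights always match in products, and transposition changes their sign.

If the rows carry $f'$ and the columns carry $f$, the \emph{degree} of a term or an entry in position $(p',p)$ is its valuation plus $f'_{p'}(\theta)-f_p(\theta)$. The derivatives of the degree of a term along $\xi$ and $\eta$ are its \emph{$\xi$-slope} and \emph{$\eta$-slope}. We note:
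\begin{equation}\label{irr}
\text{if $\zeta$ is irrational and $h(p')\ne h(p)$, terms in position $(p',p)$ have irrational $\xi$-slope.}
\end{equation}

Let $\nu_\theta(A)$ be the least degree of an entry of $A$. If $\nu_\theta(A)\ge0$, the \emph{leading term} $\lt_\theta A$ consists of the initial forms of the entries of degree zero. It is multiplicative, and $\lt_{\theta'}A=\lt_{\theta'}\lt_\theta A$ for $\theta'$ near $\theta$. Let $G_\theta$ be the group of matrices $A$ over $\cO_\theta$ with $\nu_\theta(A-1)>0$.

\section{$K$-theory limits}

In this section, we describe the leading terms of $\bS_{\sigma\tau}$ and construct $K$-theoretic canonical bases for Hamiltonian tori of rank one.

\subsection{Fixed loci}

Fix $m$. Let $H_m\subset H$ be the common kernel of the characters $\alpha$ with $\langle\alpha,m\rangle\in\Z$. Put $X^m=X^{H_m}$ and $\T_m=\T/H_m$. We identify such an $\alpha$ with the monomial $\hat a^\alpha=a^\alpha q^{-\langle\alpha,m\rangle}$ of valuation zero, and we identify $K$-theory classes with their vectors of fixed point restrictions.

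Let $\lambda_0$ be the sum of $\xi$ and a large multiple of the cocharacter of $\mathbb S$ dual to $t$. For $\lambda\in\{\pm\xi,\pm\lambda_0\}$, let $\cK(\lambda)$ be the $\T_m$-equivariant $K$-group of the $\lambda$-attracting set of $X^m$. This set is closed and is paved by affine spaces. Hence $\cK(\lambda)$ has a triangular basis with diagonal entries
\[
\prod_{w\in T_pX^m,\ \langle w,\lambda\rangle<0}(1-w).
\]
The Euler pairing of $\cK(\lambda)$ with $\cK(-\lambda)$ has Laurent polynomial values, since the two supports meet in a proper set. Comparing determinants shows that it is perfect. We have
\[
\cK(-\lambda_0)\subset\cK(\pm\xi)\subset\cK:=\cK(\lambda_0)=K_{\T_m}(X^m).
\]

Let $D_\pm$ be the determinant of $\cK(\pm\xi)\subset\cK$. It is also the determinant of $\cK(-\lambda_0)\subset\cK(\mp\xi)$. Up to a unit, it is a quotient of products of factors
\begin{equation}\label{D}
1-t^k\hat a^\alpha,\qquad k>0,\quad\mp\langle\alpha,\xi\rangle>0.
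\end{equation}
Thus $D_+$ is coprime to $D_-$ and to $\overline{D_+}$. For $\theta=(m,\zeta)$ this implies
\begin{equation}\label{div}
fD_+,\ fD_-\in\cO_\theta\quad\Longrightarrow\quad f\in\cO_\theta,
\end{equation}
and the same with $\overline{D_+}$ in place of $D_-$. Indeed, group the terms of a series into cosets modulo the monomials $\hat a^\alpha$. Each group is a Laurent polynomial, and we divide them one at a time.

\begin{lemma}\label{local}
There is a diagonal matrix $\varrho$ of signed monomials times powers of $v$ with the following properties. Each coset of terms of a column of $\varrho^{-1}\bS_{\pm+}$ is a monomial times an element of $\cK(\pm\xi)\otimes\C$. For every $\zeta$, the number $\val_\theta\varrho_p+f^X_p(\theta)$ depends only on the component of $X^m$ containing $p$. For $m=0$ one can take $\varrho=1$.
\end{lemma}

\begin{proof}
Up to line bundles from the base, the stable bases for both chambers are sections of one line bundle. It is the product of the Thom bundle of $T^{1/2}$ and a Poincar\'e bundle \cite[Section 4.1]{H1}. The sections are supported on the attracting sets.

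Take $0<q<1$, and take $u$ in the compact part of $\T$. The germ of elliptic cohomology at $q^mu$ is a germ of $H^*_\T((X^m)^u)$. So is the germ of $K_\T(X^m)$ at $u$. Both identifications respect supports and restriction to fixed points.

On a component $Y$ of $X^m$, split $T^{1/2}$ into $H_m$-isotypic parts. For each part, and for each line bundle $\fL(l)$ with $l$ in a basis, the values $\langle w,m\rangle$ of its weights at the fixed points of $Y$ are congruent modulo $\Z$ to one number $c$. Lifting the Chern roots to $q^c$ times the $K$-theoretic roots trivializes our line bundle on $Y$, for all $u$ at once.

At $p$, this trivialization differs from the one in which $\bS_{\pm+}$ is written by the factor of automorphy $\varrho_p$ for the integer shifts $\langle w,m\rangle-c$. Up to terms constant on $Y$, the Thom bundle contributes $\psi_p$ to $\val_\theta\varrho_p$, and the Poincar\'e bundle contributes $-b_p$.

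Thus the columns of $\varrho^{-1}\bS_{\pm+}$ satisfy, near the compact torus, the divisibility conditions by binomials which define $\cK(\pm\xi)$. These conditions are linear, so they hold for each coefficient of the expansion in $z$ and $q$.
\end{proof}

\subsection{Leading terms}

\begin{prop}\label{lead}
The matrices $\bS_{\sigma\tau}$ have integer coefficients, and $\nu_\theta(\bS_{\sigma\tau})\ge0$ for all $\theta$. Put $S_{\sigma\tau}(\theta)=\lt_\theta\bS_{\sigma\tau}$. If $\theta=(m,\zeta)$ with $\zeta$ regular, then:
\begin{enumerate}
\item $S_{\sigma\tau}(m,\zeta)$ depends on $\zeta$ only through its alcove, and is block diagonal for the components of $X^m$;
\item up to monomials, the columns of $S_{\pm+}(\theta)$ form a basis of $\varrho\,\cK(\pm\xi)$;
\item $\bS_{\sigma\tau}\in S_{\sigma\tau}(\theta)\,G_\theta$.
\end{enumerate}
\end{prop}

\begin{proof}
We treat $\bS_{++}$. The case of $\bS_{-+}$ is the same, and the others follow by applying the bar. Fix $p$ and an irrational $\zeta$. Let $\phi_{p'}(m)$ be the degree of the entry $(p',p)$. By (\ref{g}) it is periodic in $m$, and $\phi_p=0$.

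Let $Y$ be a component of $X^m$. Among the points of $Y^H$ where $\phi_{p'}(m)$ is least, take $p'$ with $h(p')$ maximal. We claim that if $p'\ne p$, then $\phi_{p'}$ has no finite local minimum at $m$. By Lemma~\ref{local}, the terms of least degree on $Y$ come from classes in $\cK(\xi)$ that vanish above $p'$. Hence the initial form of the entry $(p',p)$ is divisible by that of $\delta_{p'}$. Near $m$, therefore, $\phi_{p'}$ is a minimum of affine functions which agree at $m$. Their $\xi$-slopes are nonzero by (\ref{tri}) and (\ref{irr}). This proves the claim.

Applied at a global minimum of all the $\phi_{p'}$, the claim gives $\phi_{p'}\ge0$. This extends to all $\zeta$ by continuity. The claim then gives $\phi_{p'}(m)>0$ outside the component containing $p$. The same argument works with coefficients in $\C/\Z$. There the diagonal entry vanishes, so the whole column vanishes. This proves integrality.

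Let $\zeta$ be regular. The degree of a term is affine and nonnegative on the alcove of $\zeta$. If it vanishes at one point, it vanishes on the whole alcove. This gives (1).

Write $\bS_{++}=\varrho BC$, where $B$ is a triangular basis of $\cK(\xi)$. By Lemma~\ref{local}, $C$ is a triangular matrix over $\cO_\theta$, and its diagonal entries are units. Taking leading terms gives (2) and (3).
\end{proof}

Put $M(\theta)=\lt_\theta\bM$. On a cell the matrices $S_{\sigma\tau}$ are diagonal. For $\val w\notin\Z$, the initial form of $\vartheta(v^jw)/\vartheta(w)$ is $v^{-j(\lfloor\val w\rfloor+1/2)}$. Hence the $p$-th entry of $S_{++}S_{-+}^{-1}$ is $v^k$, where
\begin{equation}\label{vpower}
k=\sum_{w\in N_{p,-}}(2\lfloor\langle w,m\rangle\rfloor+1)+(\text{a term independent of }m).
\end{equation}
Modulo 2 we have $k\equiv d+d^!+\wt_{\mathbb S}\det N^!_{p,-}+\wt_{\mathbb S}\fL^!(\kappa^!)|_p$, which is even by (D2)--(D4). So on each cell we can write
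\[
S_{++}=e\,e^!,\qquad S_{-+}=e\,\overline{e^!},\qquad M=\bar e\,e^{-1}.
\]
Here $e$ and $e^!$ are diagonal, with entries of the form $\pm v^ja^\alpha q^n$ and $\pm v^jz^\gamma q^n$ and of valuations $\psi_p$ and $\psi^!_p$. They are unique up to signs. The columns of $e$ carry the weights $f^0$.

For arbitrary $m$ and regular $\zeta$, define
\[
K_+(m,\zeta)=S_{++}(m,\zeta)\,e^!(m^-,\zeta)^{-1},\qquad K_-(m,\zeta)=S_{-+}(m,\zeta)\,\overline{e^!(m^+,\zeta)}^{\,-1},\qquad R=K_-^{-1}K_+.
\]
The leading term of $K_\pm$ at $(m^\mp,\zeta)$ is $e$. For $m=0$, the formula for initial forms shows that $e^!_p(0^-,\zeta)$ is the initial form of $\pm v^{d/2}\fL^!(\kappa^!)|_p^{-1/2}\vartheta(vN^!_{p,-})$. Comparing with \cite[Section 2.3]{H2}, we see that $K_+(0,-s)$ is, up to signs, the $K$-theoretic standard basis of slope $s$. For every $s$, the $K$-theoretic bar involution is $f\mapsto M(0,-s)^{-1}\bar f$.

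\subsection{Canonical bases in rank one}

\begin{prop}\label{rankone}
Let $\zeta$ be irrational, and suppose that $H/H_m$ has rank one. There is a matrix $W$ whose columns, up to monomials, form a basis of $\varrho\,\cK\otimes\C$, such that
\[
M(m,\zeta)^{-1}\overline W=W,\qquad K_\pm=WP_\pm.
\]
Here $P_\pm$ are polynomial in $t$, $P_+|_{t=0}=1$, and $P_-|_{t=0}$ is a signed monomial matrix.
\end{prop}

\begin{proof}
We work on one component $Y$ of $X^m$, of dimension $2n$. Let $x$ be the generator of the monomials $\hat a^\alpha$ which has positive valuation at $m^-$. The weights of $T_pY$ are $x^jt^k$ with $j\ne0$, and the repelling ones have $j>0$.

Remove $\varrho$, and rescale the columns of $K_+$ and $K_-$ by the same monomials, so that $K_\pm$ is a basis of $\cK(\pm\xi)$ over $\Z[x^{\pm1},t^{\pm1}]$. On the line $m+\mathbb R\xi$, a term $x^j$ in position $(p',p)$ of $R$ has degree $(j+s_{p'}-s_p)\val x$ for some real numbers $s_p$. By the choice of rescaling we may assume $0\le s_p<1$.

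Let $\beta^K$ be the semilinear involution induced by $M(m,\zeta)$. By (\ref{vpower}), $e^!(m^+)=\pm t^ne^!(m^-)$. After changing signs of columns of $K_-$, we have $\beta^KK_+=v^nK_-$. Hence $\bar R=R^{-1}$. The leading terms of $R$ at $m^-$ and $m^+$ are $v^n$ and $v^{-n}$. So $v^{-n}R$ is regular and unitriangular at $x=0$, and $v^nR$ is regular and unitriangular at $x=\infty$.

\emph{Step 1: unitarity.} Let $\vee$ invert both $x$ and $t$. The form
\[
\langle f,f'\rangle=v^n\sum_{p\in Y^H}\frac{f_p^\vee f'_p}{\prod_{w\in T_pY}(1-w^{-1})}
\]
is Hermitian for $\vee$. Let $U_\pm$ be obtained from $K_\pm$ by dividing each row by its diagonal entry. The diagonal entries of $K_+$ and $v^nK_-$ are a common unit times $\prod_{j>0}(1-w)$ and $\prod_{j<0}(1-w^{-1})$. Thus $\langle K_+,K_-\rangle=(U_+^\vee)^\tr U_-$.

This matrix is unitriangular with Laurent polynomial entries, and has nonnegative degree on both sides of $m$. Its terms therefore have $\xi$-slope zero, and (\ref{irr}) gives $\langle K_+,K_-\rangle=1$. So $R=\langle K_+,K_+\rangle$ is Hermitian. Together with $\bar R=R^{-1}$, this gives
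\[
R(x^{-1},t)^\tr R(x,t)=1.
\]
By (\ref{D}), the entries of $R$ lie in $\Z[x^{\pm1}](\!(t)\!)$. Take the lowest power of $t$ in a column of $R$. The constant term in $x$ of the corresponding coefficient in the last identity is a sum of squares of integers. It follows that $R$ is regular at $t=0$, with a signed monomial matrix as value. Since $\bar R=R^{-1}$, it is also regular and invertible at $t=\infty$.

\emph{Step 2: a vector bundle.} We now work over $\C$, on $\Sigma=\mathbb P^1_x\times\mathbb P^1_t$. Let $C_\pm\subset\Sigma$ be the closure of the divisor of $D_\pm$. By (\ref{D}), $C_+$ leaves the torus only at $(0,\infty)$ and $(\infty,0)$, and $C_-$ only at $(0,0)$ and $(\infty,\infty)$.

Let $\cF_\pm$ be the trivial bundle with basis $K_\pm$. By the regularity of $R$ along the four boundary lines, $\cF_+=\cF_-$ away from $C_+\cup C_-$. So there is a bundle $\cF$ equal to $\cK$ on the torus and to $\cF_\pm$ away from $C_\pm$. It is the reflexive hull of $\cF_++\cF_-$. The intersection $\cF'=\cF_+\cap\cF_-$ equals $\cK(-\lambda_0)$ on the torus, since both are reflexive and they agree in codimension one. We obtain an exact sequence
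\begin{equation}\label{seq}
0\to\cF'\to\cF_+\oplus\cF_-\to\cF\to\mathcal Q\to0,
\end{equation}
where $\mathcal Q$ has finite support in the torus.

The form $\langle\,,\rangle$ identifies $\cF'$ with the dual of the pullback of $\cF$ under $(x,t)\mapsto(x^{-1},t^{-1})$. Hence $\ch_2\cF'=\ch_2\cF$, and (\ref{seq}) gives $2\ch_2\cF=\operatorname{length}\mathcal Q$.

\emph{Step 3: the length of $\mathcal Q$.} Divide the weights $x^jt^k$ of $T_pY$ into four classes:
\[
\mathrm{I}:\ j>0,\,k>0;\qquad\mathrm{II}:\ j<0,\,k\ge0;\qquad\mathrm{III}:\ j<0,\,k<0;\qquad\mathrm{IV}:\ j>0,\,k\le0.
\]
Up to a unit, $D_+$ is the product over $p$ of $\prod_{\mathrm I}(1-w)/\prod_{\mathrm{III}}(1-w^{-1})$. Its degree in $x$ is therefore $N=\sum_p\sum_{\mathrm I\cup\mathrm{III}}j$.

Let $u$ be a point of the torus. By localization and Riemann--Roch \cite[Chapter 5]{CG}, the completion of $\cK(\lambda)$ at $u$ is the completed equivariant cohomology of $Y^u$ with supports in the attracting set. This is a graded free module over a polynomial ring in two variables. It has one generator for each $p$, whose degree is the codimension of the attracting cell in $Y^u$. The inclusions between these modules are graded.

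Let $n_1,\dots,n_4$ count the weights with $w(u)=1$ in the four classes at $p$. In (\ref{seq}), the generators attached to $p$ have degree $n_1+n_2$ for $\cF'$, degree $n_1+n_4$ for $\cF_+$, degree $n_2+n_3$ for $\cF_-$, and degree $n_3+n_4$ for $\cF$. Evaluating the Hilbert series at $1$ gives
\begin{align*}
\operatorname{length}_u\mathcal Q&=\tfrac12\sum_p\bigl((n_1+n_2)^2+(n_3+n_4)^2-(n_1+n_4)^2-(n_2+n_3)^2\bigr)\\
&=\sum_p(n_1-n_3)(n_2-n_4).
\end{align*}

Take $w\in\mathrm I\cup\mathrm{III}$ and $w'\in\mathrm{II}\cup\mathrm{IV}$, viewed as vectors $(j,k)$. There are $|\det(w,w')|$ points $u$ with $w(u)=w'(u)=1$. The sign of $\det(w,w')$ is the sign with which this pair enters the last formula. Summing over $u$, we get
\[
\operatorname{length}\mathcal Q=\sum_p\det\Bigl(\sum_{\mathrm I\cup\mathrm{III}}w,\ \sum_{\mathrm{II}\cup\mathrm{IV}}w'\Bigr)=2nN.
\]
The last equality holds because $Y$ is symplectic, so the weights at each $p$ add up to $(0,2n)$.

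\emph{Step 4: no jumping lines.} Let $L=\{t=\infty\}$ and $\mathcal G=\cF(-nL)$. Since $c_1(\cF)\cdot L=C_+\cdot L=N$, we have $\ch_2\mathcal G=nN-nN=0$.

On the line $x=0$, the bundle $\mathcal G$ has basis $K_+$ for $t\ne\infty$ and basis $v^nK_-$ for $t\ne0$. The transition matrix is unitriangular, so $\mathcal G$ is trivial on this line. Hence it is trivial on the general fibre of the projection $\mathrm{pr}:\Sigma\to\mathbb P^1_x$, and has degree zero on every fibre.

Thus $\mathrm{pr}_*\mathcal G(-L)=0$, and $R^1\mathrm{pr}_*\mathcal G(-L)$ has finite length. By Riemann--Roch this length is $-\chi(\mathcal G(-L))=-\ch_2\mathcal G=0$. So $\mathcal G$ is trivial on every fibre.

Over $x\ne\infty$, there is therefore a unique basis $W$ of $\mathcal G$ equal to $K_+$ along $t=0$. The matrix $P_+=W^{-1}K_+$ has the required form, and so does $P_-=P_+R^{-1}$ by Step 1. The involution $\beta^K$ preserves $\mathcal G$, so $\beta^KW=Wc(x)$ with $c^2=1$. At $x=0$, both $K_+$ and $\beta^KK_+$ are unitriangular in terms of $W$, so $c(0)$ is unipotent. Hence $c=1$.
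\end{proof}

\section{Wall-crossings}

In this section, we factor $\bS_{++}$ on each cell in such a way that the factors jump by $R$ across walls.

\subsection{Corners}

For any $\theta=(m,\zeta)$ put $B(m,\zeta)=M(m,\zeta)^{-1}M(m,\zeta^+)$. For regular $\zeta$ put
\[
J_\sigma(m,\zeta)=S_{\sigma+}(m,\zeta)\,S_{\sigma+}(m^{-\sigma},\zeta)^{-1}=K_\sigma(m,\zeta)\,e(m^{-\sigma},\zeta)^{-1}.
\]

We will use the following observation. Suppose that a term has degree zero at $(m,\zeta')$ and at $(m,\zeta)$. Since $b_p$ is bilinear, its degree satisfies
\begin{equation}\label{bil}
\deg(m',\zeta)=\deg(m',\zeta')+(b_{p'}-b_p)(m'-m,\zeta-\zeta').
\end{equation}

\begin{lemma}\label{corner}
For all $(m,\zeta)$ we have $B(m,\zeta)\,J_\sigma(m,\zeta^+)=J_\sigma(m,\zeta^-)\,B(m^{-\sigma},\zeta)$.
\end{lemma}

\begin{proof}
Write $S=S_{\sigma\tau}$, $m'=m^{-\sigma}$ and $\zeta'=\zeta^{-\tau}$. We first prove the factorization (cf.\ \cite{KS2})
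\begin{equation}\label{KS}
S(m,\zeta)=S(m,\zeta')\,S(m',\zeta')^{-1}S(m',\zeta).
\end{equation}
By Lemma~\ref{local} and Proposition~\ref{lead}(2), $Z=S(m,\zeta')^{-1}S(m,\zeta)$ has Laurent polynomial entries. The degree of each of its terms at $(m'',\zeta)$ is affine in $m''$, nonnegative near $m$, and zero at $m$. So it is identically zero, and $Z=\lt_{(m',\zeta)}Z$.

By (\ref{tri}) and (\ref{bil}), the off-diagonal terms of $S(m,\zeta')$ have positive degree at $(m',\zeta)$. So the leading term of $S(m,\zeta')$ there is $S(m',\zeta')$, and (\ref{KS}) follows.

Now substitute (\ref{KS}) for $\tau=\pm$ into $M=S_{\sigma-}S_{\sigma+}^{-1}$. This gives
\[
M(m,\zeta)J_\sigma(m,\zeta^-)=M(m,\zeta^+)J_\sigma(m,\zeta^+)M(m',\zeta^+)^{-1}M(m',\zeta),
\]
which is the assertion.
\end{proof}

\subsection{Infinite products}

Let $\zeta$ be regular. Let $\zeta_j=\zeta-\ell_j\eta$, with $0<\ell_1<\ell_2<\cdots$, be the non-regular points of the ray $\zeta-\mathbb R_{>0}\eta$. Put
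\[
A(m,\zeta)=\cdots B(m,\zeta_2)B(m,\zeta_1),\qquad(\Phi_m)_p=\prod_{w\in T_pX}\ \prod_{n\in\Z,\ n+\langle w,m\rangle>0}(1-q^nw).
\]
The coefficients of $\Phi_m$ are characteristic classes of the $H_m$-isotypic parts of $TX|_{X^m}$. So they preserve every $\cK(\lambda)$. If $m$ is also regular, put
\[
V(m,\zeta)=\Phi_m\,A(m,\zeta)\,e(m,\zeta).
\]
This depends on $m$ only through its alcove, by the mirror version of Proposition~\ref{lead}(1).

\begin{lemma}\label{prod}
Let $m$ be arbitrary and $K_\sigma=K_\sigma(m,\zeta)$.
\begin{enumerate}
\item $K_\sigma^{-1}A(m,\zeta)K_\sigma$ converges in $G_{(m,\zeta+\ell\eta)}$ for every $\ell\ge0$. Its terms other than $1$ have positive $\eta$-slope.
\item $V(m^{-\sigma},\zeta)=\Phi_mA(m,\zeta)K_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $m'=m^{-\sigma}$ and $Y_j=K_\sigma^{-1}B(m,\zeta_j)K_\sigma$. By Lemma~\ref{corner},
\[
Y_j=T_j^-\cdot e(m',\zeta_j^-)^{-1}B(m',\zeta_j)\,e(m',\zeta_j^+)\cdot(T_j^+)^{-1},\qquad T_j^\pm=K_\sigma^{-1}K_\sigma(m,\zeta_j^\pm).
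\]
The $T_j^\pm$ are invertible over Laurent polynomials, by Proposition~\ref{lead}(2). The denominators of the middle factor are binomials in $z,v,q$ of valuation zero at $\zeta_j$. We expand them at $\zeta_j^+$.

Consider a term of $Y_j-1$. Its degree at $(m,\zeta_j+u)$ is linear in $u$ and belongs to a fixed discrete set of linear forms. It is positive on a fixed open cone around $\eta$, because $B(m,\zeta_j)$ has leading term $1$ on the alcove of $\zeta_j^+$. So the degree at $(m,\zeta')$ is at least $c\,\ell_j$ for $\zeta'$ near $\zeta+\ell\eta$, with $c>0$ independent of the term and of $j$.

When $m$ is replaced by a nearby $m''$, this degree drops by at most $C\ell_j|m''-m|$. For the factors $(T_j^\pm)^{\pm1}$ this follows from Proposition~\ref{lead} and (\ref{bil}). For the middle factor it holds because its terms have degree zero on $\mathfrak h_{\mathbb R}\times\{\zeta_j\}$. This proves (1).

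For (2), Lemma~\ref{corner} gives
\[
B(m,\zeta_j)\cdots B(m,\zeta_1)\,J_\sigma(m,\zeta)=J_\sigma(m,\zeta_j^-)\,B(m',\zeta_j)\cdots B(m',\zeta_1).
\]
By (\ref{tri}) and (\ref{bil}), the off-diagonal entries of $J_\sigma(m,\zeta_j^-)$ tend to zero at $(m',\zeta)$. Its diagonal is $\Phi_m^{-1}\Phi_{m'}$. Let $j\to\infty$.
\end{proof}

Let $V^!$ be the mirror version of $V$. Its defining product gains one factor when we pass from $m^-$ to $m^+$. Unwinding the definitions, we find
\begin{equation}\label{jump}
V^!(m^+,\zeta)^\tr=R\,V^!(m^-,\zeta)^\tr.
\end{equation}

\subsection{Factorization}

\begin{prop}\label{factor}
The series $V$ and $V^!$ depend only on the cell, and $\bS_{++}=V\,(V^!)^\tr$.
\end{prop}

\begin{proof}
Put $\bS'=V(V^!)^\tr$, $Z=\bS_{++}^{-1}\bS'$ and $Z'=\bS'\bS_{++}^{-1}$. At regular points, $Z$ and $Z'$ lie in $G_\theta$.

Move along a line in the direction $\xi$, and let $(m,\zeta)$ be a non-regular point on it. By Lemma~\ref{prod}(2) and (\ref{jump}), on both sides of $m$ we have
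\[
Z=\bS_{++}^{-1}\Phi_mA(m,\zeta)K_+\cdot V^!(m^-,\zeta)^\tr.
\]
This has entries in $\cO_{(m,\zeta)}$, by Proposition~\ref{lead}(3), Lemma~\ref{prod}(1) and its mirror version. So $Z$ is a single series along the whole line. The degrees of its terms are affine and nonnegative there, so their $\xi$-slopes vanish. Symmetrically, the terms of $Z'$ have $\eta$-slope zero.

Suppose first that $m$ and $\zeta$ are irrational. By (\ref{irr}), $Z$ and $Z'$ are block diagonal for the level sets of $h$. Write the diagonal of $\bS_{++}$ as $e\Delta\Delta^!e^!$, where $\Delta$ and $\Delta^!$ are $\delta$ and $\delta^!$ divided by their initial forms. The matrix
\[
U'=(e\Delta)^{-1}\bS'(\Delta^!e^!)^{-1}
\]
is block upper triangular. Its block diagonal part $C$ is the conjugate of $Z$ by $\Delta^!e^!$, and also the conjugate of $Z'$ by $(e\Delta)^{-1}$. So both slopes of every term of $C$ vanish.

Let $G_\xi$ and $G_\eta$ be the subgroups of $G_\theta$ whose terms other than $1$ have positive $\xi$-slope and positive $\eta$-slope, respectively. We have
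\[
(\Delta^{-1}\Phi_m)_p=\prod_{\hat w}\frac{1-t^2\hat w^{-1}}{1-\hat w^{-1}},
\]
where $\hat w$ runs over the $q^nw$ of negative valuation with $w\in N_{p,-}$. This matrix lies in $G_\xi$ and normalizes $G_\eta$. With its mirror version and Lemma~\ref{prod}(1), this gives $U'\in G_\eta G_\xi$.

Gauss decomposition in each of the two groups gives $U'=U_1C_1L_1\cdot L_2C_2U_2$. Here $C_1\in G_\eta$ and $C_2\in G_\xi$ are block diagonal, and the $U_i$ and $L_i$ are block upper and lower unitriangular. Since $U'$ is block upper triangular, $L_1L_2=1$ and $C=C_1C_2$. In the equation $C_1^{-1}C=C_2$, keep only the terms with both slopes zero. This gives $C=1$, and so $\bS'=\bS_{++}$.

Now let $m$ be irrational and $\zeta$ regular, and take an irrational $\zeta'$ in the alcove of $\zeta$. Since $V^!(m,\zeta)=V^!(m,\zeta')$, we have $Z'=V(m,\zeta)V(m,\zeta')^{-1}\in G_\eta$. The terms of $Z'$ have $\eta$-slope zero, so $Z'=1$. Thus $V$ depends only on the cell, and by symmetry so does $V^!$.
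\end{proof}

\section{Elliptic canonical bases}

In this section, we prove Theorems~\ref{main} and \ref{analytic}.

\subsection{Construction}

\begin{lemma}\label{KL}
On each cell there is a unique matrix $E$ such that
\[
\beta E=E,\qquad E\in V\bigl(1+t\Mat(\cO^+_\theta)\bigr).
\]
It has integer coefficients and leading term $e$. If $E^!$ is its mirror version, then $\bS_{++}=E(E^!)^\tr$.
\end{lemma}

\begin{proof}
Since $M=\bar ee^{-1}$, we have $\beta V=VY$ with $Y\in G_\theta$ and $Y\bar Y=1$. We solve $Y\bar Q=Q$ by induction on the degree. At each step the error $c$ of lowest degree satisfies $\bar c=-c$, so it equals $c'-\overline{c'}$ for a unique $c'$ with coefficients in $t\Z[t]$. Only products of monomials occurring in $Y-1$ appear. Hence $Q$ converges wherever $\nu(Y-1)>0$. Put $E=VQ$.

If $VQ'$ is invariant and $Q'\in t\Mat(\cO^+_\theta)$, the lowest part of $Q'$ is fixed by the bar and therefore vanishes. This proves uniqueness.

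Put $E^!=V^!(Q^\tr)^{-1}$. Then $\bS_{++}=E(E^!)^\tr$ and $\bS_{+-}=\bM\bS_{++}=\bar E(E^!)^\tr$. By Lemma~\ref{four}, this says that $E^!$ is invariant under $\beta_{X^!}$.
\end{proof}

\begin{prop}\label{glue}
The series $E$ and $E^!$ are entire. For any two cells, they differ by $(E,E^!)\mapsto(E\pi,E^!(\pi^\tr)^{-1})$ for a signed monomial matrix $\pi$.
\end{prop}

\begin{proof}
Consider two cells separated by a wall in the $m$-direction. Choose $\theta=(m,\zeta)$ on their common face satisfying the hypotheses of Proposition~\ref{rankone}.

The operator $\Phi_mA(m,\zeta)$ and its inverse preserve the $\cO_\theta$-spans of $K_+$ and $K_-$, and $\beta$ exchanges these spans. By (\ref{div}), all three preserve the span of $W$. Put $W'=\Phi_mA(m,\zeta)W$. Proposition~\ref{rankone} gives $\beta W'\in W'G_\theta$. The algorithm of Lemma~\ref{KL} then produces an invariant matrix $E'=W'Q'$, with $Q'\in G_\theta$ and $Q'-1\in t\Mat(\cO^+_\theta)$.

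By Lemma~\ref{prod}(2), on the two sides of the wall we have
\[
E'=V(m^\mp,\zeta)\,P_\pm^{-1}Q'.
\]
By (\ref{D}), $P_\pm$ is invertible over $\cO^+_{(m^\mp,\zeta)}$. The uniqueness in Lemma~\ref{KL} shows that the matrices $E$ of the two cells are $E'$ and $E'\cdot P_-|_{t=0}$. Moreover, $E'^{-1}\bS_{++}$ has entries in $\cO_\theta$. So the series $E^!$ of the two cells are also related as claimed.

Walls in the $\zeta$-direction are handled by symmetry. Hence $E$ and $E^!$ converge on every cell, and by convexity they converge everywhere.
\end{proof}

We define $\cE_X(\mu)$ and $\cE_{X^!}(\mu)$ as the columns of $E$ and $E^!$ for the cell containing $(0^-,0^-)$. Bar invariance and Theorem~\ref{main}(2) follow from Lemma~\ref{KL}.

For $\lambda\in\mathbb X_*(H\times H^!)$, the operator $\mathsf T_\lambda$ commutes with $\beta$. It carries $V(\theta+\lambda)$ to $V(\theta)$ up to rescaling the columns. The scaling factors contain no power of $v$, since $M=\bar ee^{-1}$ on both cells. Lemma~\ref{KL} and Proposition~\ref{glue} now give
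\begin{equation}\label{qdiff}
\mathsf T_\lambda E=E\,\pi_\lambda
\end{equation}
for a signed monomial matrix $\pi_\lambda$. This is Theorem~\ref{main}(3).

\begin{corollary}\label{det}
Let $T_p^{<0}$ be the $\lambda_0$-repelling part of $T_pX$. Up to a signed monomial and a power of $v$, the product
\[
\Pi=\prod_p\vartheta(T_p^{<0})\,\vartheta(N^!_{p,-})/\vartheta(T_p^{!,<0})
\]
differs from $\det E$ by a factor in $1+q\Z[v^{\pm1}][\![q]\!]$.
\end{corollary}

\begin{proof}
By the preceding proof and its mirror version, $\det E/\Pi$ is a unit on all cells and at general points of all walls. So it is entire and has an entire inverse. Its valuation is then an affine function of $\theta$, which forces all its terms to have the same exponents of $a$ and $z$.
\end{proof}

We absorb the monomial and the power of $v$ into $\Pi$, and define $\Pi^!$ symmetrically.

\subsection{$K$-theory limits}

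We now prove the rest of Theorem~\ref{main}(1), and Theorem~\ref{main}(4).

First let $\zeta=-s$ be regular. Put $\theta=(0,\zeta)$, and take $E=VQ$ for the cell containing $(0^-,\zeta)$. Let $W$ be any basis of $K_\T(X)$. The matrices $E^{-1}\bS_{\pm+}$ are entire. By Proposition~\ref{lead}(3) and (\ref{div}), $E^{-1}W$ has entries in $\cO_\theta$, and these have integer coefficients. Its determinant is a unit by Corollary~\ref{det}.

Hence all coefficients of $E$ lie in $K_\T(X)$, and $\cE_s:=\lt_\theta E$ is a basis of $K_\T(X)$. It is invariant under the $K$-theoretic bar involution. By Lemma~\ref{prod}, $K_+^{-1}\cE_s=\lt_\theta Q$, which tends to $1$ as $v\to\infty$. These are the defining properties of the $K$-theoretic canonical basis \cite[Definition 2.5]{H2}, up to the signs in $K_+$.

Now let $\zeta=-s$ be arbitrary, and put $s_\pm=-\zeta^\mp$ and $\theta=(0,\zeta)$. Let $E_\pm=V_\pm Q_\pm$ belong to the cell containing $(0^-,\zeta^\mp)$. By Lemma~\ref{prod},
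\[
\lt_\theta V_+=K_+(0,\zeta^-),\qquad\lt_\theta V_-=B(0,\zeta)K_+(0,\zeta^+).
\]
Since $\bar M=M^{-1}$, the second equation gives $\lt_\theta\beta V_-=M(0,\zeta^+)^{-1}\overline{K_+(0,\zeta^+)}$. So $V_+$ has the same leading term at $\theta$ as at $(0,\zeta^-)$, and $\beta V_-$ has the same leading term at $\theta$ as at $(0,\zeta^+)$.

Use $E_+=V_+Q_+$ and $E_-=(\beta V_-)\overline{Q_-}$. After the substitution $z\mapsto q^{-s}z$, we get
\[
\lt_\theta E_+=\cE_{s_+}\Bigl(1+\sum_\gamma z^{-\gamma}c_\gamma\Bigr),\qquad\lt_\theta E_-=\cE_{s_-}\Bigl(1+\sum_\gamma z^{\gamma}c'_\gamma\Bigr).
\]
The sums are finite and run over $\gamma$ with $\langle\gamma,s\rangle\in\Z$ and $\langle\gamma,\eta\rangle>0$. The entries of $c_\gamma$ lie in $v^{-1}\Z[a^{\pm1},v^{-1}]$, and those of $c'_\gamma$ lie in $v\Z[a^{\pm1},v]$.

The two left sides are bar invariant at slope $s$, and they differ by a signed monomial matrix. So each column begins with a canonical basis element for $s_+$ and ends with one for $s_-$, and the coefficients in between satisfy both degree conditions. These are the conditions that define the canonical basis at a non-generic slope in \cite[Conjecture 2.6]{H2}. This completes the proof of Theorem~\ref{main}.

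\subsection{Convergence and difference equations in $v$}

\begin{proof}[Proof of Theorem~\ref{analytic}]
We approximate $E$ by convergent solutions of a finite linear system. Let $\mathsf T$ be the operator (\ref{shift}) for $v\mapsto qv$. Put
\[
\theta_0(v)=\sum_{n\in\Z}(-1)^nq^{n^2/2}v^n,\qquad\wp=\frac{\theta_0(-v)^2/\theta_0(v)^2-1}{4q^{1/2}}=v+v^{-1}+O(q^{1/2}).
\]
Let $\mathcal R=\C[v+v^{-1}](\!(q^{1/2})\!)$, and let $\mathcal M$ be the field of meromorphic functions of $q^{1/2}$ on the unit disc. The subring $\C[q^{\pm1/2},\wp]$ is dense in $\mathcal R$. The ring $\mathcal R$ is flat over the principal ideal domain $\mathcal M[\wp]$. Call a series \emph{convergent} if its product with some power of $\theta_0$ is holomorphic for $0<|q^{1/2}|<1$.

Let $\mathcal T(r)$ be the module of entire matrices satisfying (\ref{qdiff}). It is free of some finite rank $k$ over $\C[v^{\pm1}](\!(q^{1/2})\!)$. A basis is given by lattice theta series $f_i$, namely sums of monomials over orbits of the lattice. The operator $\mathsf T$ permutes the $f_i$ up to signs and powers of $v$ and $q^{1/2}$.

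For $f\in\{f_i,vf_i\}$ and large $N$, the series $\sum_n\mathsf T^n(\theta_0^{-N}f)$ is convergent, $\mathsf T$-invariant, and congruent to $f$ modulo $q^{1/2}$. Here $\tau^n\theta_0$ is rewritten as a monomial multiple of $\theta_0$ before expanding. These $2k$ series form an $\mathcal R$-basis of $\mathcal T(r)$. The meromorphic $\mathsf T$-invariants have dimension at most $2k$ over the field $\mathcal M(\wp)$ of even elliptic functions. So every convergent invariant has coordinates in $\mathcal M(\wp)$ with respect to this basis. The same applies when $r$ is replaced by the other systems of multipliers used below.

For $(F,F')\in\mathcal T(r)\oplus\mathcal T(\Pi^!/r^!)$, consider the equations
\begin{equation}\label{system}
\det\bS_{++}\cdot(\bM F-\bar F)=0,\qquad\Pi^!F-\bS_{++}F'=0.
\end{equation}
They are $\mathcal R$-linear and take convergent invariants to convergent invariants. So they have coefficients in $\mathcal M(\wp)$. By flatness, their solutions are generated over $\mathcal R$ by finitely many convergent invariant solutions $(F_i,F'_i)$. The matrix $E$ gives a solution, with $F'=\Pi^!((E^!)^\tr)^{-1}$. Thus $E=\sum c_iF_i$ with $c_i\in\mathcal R$.

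The matrices $Y_i=E^{-1}F_i$ are entire. Indeed, $\bar Y_i=Y_i$, and both $\Pi Y_i$ and $\Pi^!Y_i=(E^!)^\tr F'_i$ are entire. At a wall in the $m$-direction, $\Pi^!$ is a unit times $D_+$, so (\ref{div}) applies with $D_+$ and $\overline{D_+}$. At the other walls we use $\Pi$.

After conjugation into the basis $E$ of each cell, the degrees of $Y_i$ are periodic in $\theta$ by (\ref{qdiff}). So they are bounded below. Replace each $c_i$ by a close approximation $c'_i\in\C[q^{\pm1/2},\wp]$, and put $F=\theta_0^N\sum c'_iF_i$ with $N$ large.

Then $F$ is holomorphic and bar invariant, satisfies (\ref{qdiff}), and is quasi-periodic in $v$ as required. Moreover, $F=EY$, where $Y=\bar Y$ is entire and $Y-1$ has positive degree everywhere. So $F$ has the same leading terms as $E$.

By (\ref{qdiff}), $\det Y$ is independent of $a$ and $z$. Hence $\Upsilon_1=\det F/\Pi$ is a holomorphic quasi-periodic function of $v$. Put
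\[
\Upsilon=\Upsilon_1\overline{\Upsilon_1},\qquad(F^!)^\tr=\Upsilon F^{-1}\bS_{++}=\Upsilon Y^{-1}(E^!)^\tr.
\]
The first expression shows that $F^!$ is quasi-periodic in $v$ and that $\Pi F^!$ is holomorphic. The second shows that $F^!$ is entire, hence holomorphic. It also shows that $F^!$ is bar invariant and has the same leading terms as $E^!$. The columns of $F$ and $F^!$ are the required bases.
\end{proof}

\begin{remark}\label{compare}
Theorem~\ref{analytic} gives Properties A, B and E of \cite{H2}. Our index set $\Xi$ is the set of orbits of the wall-crossing bijections, where a basis element is always taken together with its slope.

For Property D, restrict $\pi_\lambda$ to a sublattice of finite index on which it is diagonal. This shows that, after rescaling the basis by monomials with rational exponents, the entries of $\pi_\lambda$ become $\pm q^{-\langle\lambda,G_\mu\lambda\rangle/2}(a,z)^{-G_\mu\lambda}$ with $G_\mu$ symmetric. This is Property D up to a character of $H$. Such a character must be allowed, because (D1)--(D4) permit twisting $\fL$ by characters.

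For Property C, note that $E$ depends on $\xi$ only through $\beta_X$, and that $\Upsilon\bS_{-+}=F(\overline{F^!})^\tr$. So Property C holds whenever the maximal flops exist and satisfy (M), as they do in type $A$.
\end{remark}

\section{Quiver varieties of type $A$}

In this section, we prove Theorem~\ref{typeA}.

\subsection{Dual pairs}

Let $X(\mathbf r,\mathbf c)$ be the quiver variety of type $A_{n-1}$ attached to the weight $\mathbf r=(r_1,\dots,r_n)$ of $\bigotimes_{j=1}^k\bigwedge^{c_j}\C^n$. We use the stability condition for which the determinants of the tautological bundles $\mathcal V_i$ are nef. The other generic stability conditions correspond to permutations of $\mathbf r$. The torus $H=(\C^\times)^k$ acts on the framing, and $\mathbb S$ scales all arrows equally.

The fixed points are the $n\times k$ matrices $p$ with entries $0,1$, row sums $\mathbf r$ and column sums $\mathbf c$. Let $X^!$ be the variety whose fixed points are the matrices $1-p^\tr$. We take $\xi=(1,\dots,k)$ and $\eta=(1,\dots,n)$.

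Put $[l]=(v^l-v^{-l})/(v-v^{-1})$ and
\[
x_{ij}=a_jv^{\sum_{i'}\operatorname{sgn}(i'-i)p_{i'j}},\qquad
\mathcal V_i|_p=\sum_ja_j\,\frac{v^{\,i+c_j-2\sum_{i'\le i}p_{i'j}}-v^{|i-c_j|}}{v-v^{-1}}.
\]
The second formula is the usual description of the fixed points by Young diagrams. Insert it into the standard formula for the tangent bundle and sum by parts (cf.\ \cite{FS}). This gives
\begin{equation}\label{tangent}
N_{p,-}=\frac t2\sum_{j<l}\Bigl(\sum_{i:\,p_{ij}\ne p_{il}}\frac{x_{ij}}{x_{il}}-[\,|c_j-c_l|\,]\frac{a_j}{a_l}\Bigr).
\end{equation}
Let $\fL_i=\det\mathcal V_{i-1}\otimes\det\mathcal V_i^{-1}$ be the value of $\fL$ on the $i$-th basis vector. Up to a character independent of $p$, we have $\fL_i|_p=\prod_jx_{ij}^{p_{ij}}$.

We check (D1)--(D4). Let $n_{ii'}$ be the number of columns having $1$ in both rows $i$ and $i'$. Up to a constant, the $\mathbb S$-weight of $\fL_i|_p$ is $\sum_{i'}\operatorname{sgn}(i'-i)n_{ii'}$. For $i<i'$, the multiplicity of $z_i/z_{i'}$ in $N^!_{p,-}$ is a constant minus $n_{ii'}$. So (D1) and (D2) hold after twisting $\fL$ and $\fL^!$ by characters.

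By (\ref{tangent}), $k_p$ is the number of submatrices $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ of $p$ minus the number of submatrices $\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)$. This gives (D3). Finally, $\kappa^!\equiv\mathbf c$ modulo $2$ and modulo $(1,\dots,1)$, and each weight $v^ua_j/a_l$ in (\ref{tangent}) has $u\equiv c_j-c_l$. This gives (D4).

Let $\operatorname{inv}(p)$ count the pairs of entries $p_{ij}=p_{i'j'}=1$ with $i<i'$ and $j>j'$, and put $\epsilon_p=(-1)^{\operatorname{inv}(p)}$.

\begin{thm}[{\cite[Theorem 8.1]{BR}}]\label{BR}
For all $\mathbf r$ and $\mathbf c$, we have $U_{X^!}=\epsilon\,U_X^\tr\,\epsilon$.
\end{thm}

The theorem is stated in \cite{BR} for bow varieties with their standard chamber. For non-monotone margins one also uses the fact, from the same paper, that $U$ is unchanged when D5 branes are permuted together with the chamber. The variables of \cite{BR} differ from ours by inversions and by powers of $v$, and the latter are fixed by (\ref{g}).

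The poles of elliptic stable bases lie on divisors involving the K\"ahler parameters \cite{AO,O}. By Theorem~\ref{BR}, $\fS_X$ has no such poles. Hence (M) holds.

\subsection{The bar involution}

Let $I$ and $J$ be orderings of the rows and of the columns. Let $\bS^{IJ}$ be the matrix $\vartheta(N_-)\,U\,\vartheta(N^!_-)\,\epsilon$ for the reordered margins. The variables and the fixed points follow their rows and columns. For fixed $I$, these matrices are the stable bases of one variety in all of its chambers.

\begin{prop}\label{square}
The matrix $(\bS^{IJ'})^{-1}\bS^{IJ}$ does not depend on $I$.
\end{prop}

\begin{proof}
We may assume that $J'$ differs from $J$ by exchanging two adjacent columns $j$ and $j+1$. The fixed components of the subtorus $\{a_j=a_{j+1}\}$ are quiver varieties with two columns. Each is obtained by freezing the other columns of $p$.

By the triangle lemma \cite{AO}, the stable bases for $J$ and $J'$ are the images of those of these components under one and the same map. The K\"ahler parameters of the components are shifted by powers of $v$. By (\ref{g}) and the formula for $\fL^!$, the shifted parameters are
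\[
z'_i=z_i\,v^{\sum_{l\ne j,j+1}\operatorname{sgn}(l-j)(1-p_{il})}.
\]

By the mirror version of (\ref{tangent}), $N^!_{p,-}$ differs from its two-column analogue at $z'$ by a character that is constant on the component and is the same for $J$ and $J'$. The ratio of $\epsilon_p$ to its two-column analogue has the same properties. So $(\bS^{IJ'})^{-1}\bS^{IJ}$ is block diagonal, and its blocks are the corresponding two-column matrices evaluated at $z'$. Since $z'$ does not depend on $I$, we are reduced to $k=2$.

The assertion is equivalent to the independence of $\bS^{I'J}(\bS^{IJ})^{-1}$ from $J$. By Theorem~\ref{BR}, this is the assertion for $X^!$. The signs cause no trouble: modulo $2$, $\operatorname{inv}(p)+\operatorname{inv}(1-p^\tr)$ is a function of the ordered row sums plus a function of the ordered column sums. Repeating the reduction on the mirror side, we may assume $n=k=2$.

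If $\mathbf r=\mathbf c=(1,1)$, then $X=T^*\mathbb P^1$ is toric, and the assertion is \cite[Corollaries 6.4 and 6.10]{H1}. Otherwise $X$ and $X^!$ are points and $\bS^{IJ}=\epsilon_p$. Two entries in distinct rows and columns form an inversion for exactly two of the four orderings, so the four signs have product $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{typeA}]
Let $I^*$ and $J^*$ be the reversed orderings. By (\ref{tangent}), reversing the columns replaces $N^!_{p,-}$ by $t^2\overline{N^!_{p,-}}$. Combine this with Theorem~\ref{BR} and Lemma~\ref{four}. It follows that
\[
\bS^{IJ},\quad\bS^{IJ^*},\quad\bS^{I^*J},\quad\bS^{I^*J^*}
\]
are equal to $\bS_{++}$, $\bS_{-+}$, $\bS_{+-}$, $\bS_{--}$, up to overall signs and the square roots of $\fL(\kappa)$ and $\fL^!(\kappa^!)$ and their conjugates. These square roots cancel in (\ref{M}).

Proposition~\ref{square} thus gives (\ref{M}) up to a sign. The sign is $+$, since both sides have leading term $\bar ee^{-1}$ on any cell; that computation did not use (I). This proves (I). Proposition~\ref{square} also shows that $\bM$ does not depend on $J$, so $\beta_X$ is independent of the chamber.
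\end{proof}

\begin{thebibliography}{KS2}
\bibitem[AO]{AO} M. Aganagic and A. Okounkov, Elliptic stable envelopes, J. Amer. Math. Soc. 34 (2021), 79--133.
\bibitem[BM]{BM} R. Bezrukavnikov and I. Mirkovi\'c, Representations of semisimple Lie algebras in prime characteristic and the noncommutative Springer resolution, Ann. of Math. 178 (2013).
\bibitem[BD]{BD} T. M. Botta and H. Dinkins, Vertex functions for bow varieties and their mirror symmetry, arXiv:2507.13219.
\bibitem[BR]{BR} T. M. Botta and R. Rim\'anyi, Bow varieties: stable envelopes and their 3d mirror symmetry, Duke Math. J.; arXiv:2308.07300.
\bibitem[CG]{CG} N. Chriss and V. Ginzburg, Representation theory and complex geometry, Birkh\"auser, 1997.
\bibitem[FS]{FS} A. O. Foster and Y. Shou, Tangent weights and invariant curves in type A bow varieties, arXiv:2310.04973.
\bibitem[H1]{H1} T. Hikita, Elliptic canonical bases for toric hyper-K\"ahler manifolds, arXiv:2003.03573.
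\bibitem[H2]{H2} T. Hikita, Non-toric examples of elliptic canonical bases I, arXiv:2410.12770.
\bibitem[K]{K} M. Kashiwara, On crystal bases of the $q$-analogue of universal enveloping algebras, Duke Math. J. 63 (1991).
\bibitem[KS1]{KS1} Y. Kononov and A. Smirnov, Pursuing quantum difference equations I: stable envelopes of subvarieties, arXiv:2004.07862.
\bibitem[KS2]{KS2} Y. Kononov and A. Smirnov, Pursuing quantum difference equations II: 3D-mirror symmetry, arXiv:2008.06309.
\bibitem[Lu]{Lu} G. Lusztig, Bases in equivariant $K$-theory, I and II, Represent. Theory 2 (1998) and 3 (1999).
\bibitem[O]{O} A. Okounkov, Inductive construction of stable envelopes, arXiv:2007.09094.
\bibitem[OS]{OS} A. Okounkov and A. Smirnov, Quantum difference equation for Nakajima varieties, Invent. Math. 229 (2022).
\bibitem[VV]{VV} M. Varagnolo and E. Vasserot, Canonical bases and quiver varieties, Represent. Theory 7 (2003).
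\end{thebibliography}

\end{document}
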